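\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\huge Flocking of large random groups\\[2mm] with few topological neighbors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\noindent{\bf Abstract.}
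We ask how many neighbors an agent has to follow for a large group to flock. We consider the Cucker-Smale model in $\R^d$, $d\ge2$, with symmetrized interactions between the $k$ nearest neighbors. The $N$ agents start at random positions with unit density and with independent random velocities. There is no confinement, no attraction and no assumption on the connectivity of the evolving graph. We prove that with high probability the group flocks and keeps its shape, provided that $k\ge C\log N$ and the velocity dispersion is at most $k^{1/d}(\log N)^{-A}$. In particular, polylogarithmically many neighbors suffice for velocities of order one. If the agents are evenly spread, the same statement holds with a number of neighbors independent of $N$. Earlier results with so few neighbors required velocities smaller than a negative power of $N$. The theorem applies to an explicit deterministic class of initial velocities, and in this class the order $\log N$ is optimal and the velocity bound is optimal up to the logarithm. The proof rests on a homogenization estimate that is uniform over all interaction graphs reachable by a small deformation of the group. The result extends to the metric model with a compactly supported communication rate, for which we also show that random velocities of order one destroy flocking in dimension one unless $k$ is at least of order $N^{1/4}$.
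\vskip 5mm

\section{Introduction}

A flock of starlings may count thousands of birds. According to the field data of \cite{Ballerini}, each of them responds to only six or seven others, and these are selected by their rank in distance. The authors of \cite{Ballerini} argued that such \emph{topological} interactions explain the cohesion of the flock. This raises a basic mathematical question: can alignment with so few neighbors hold a large group together?

We study the question for systems of Cucker-Smale type \cite{CS},
\begin{equation}\label{model}
\dot x_i=v_i,\qquad \dot v_i=\frac1k\sum_j g_{ij}(v_j-v_i),
\end{equation}
with positions $x_i\in\R^d$ and velocities $v_i\in\R^d$. Haskovec \cite{H} proposed to let the communication rates $g_{ij}$ depend on the \emph{relative separation}
\[
\alpha_{ij}=\#\{l:\ |x_i-x_l|<|x_i-x_j|\}.
\]
In our normalization his rates are $a_{ij}=g(\alpha_{ij}/k)$, and the choice $g=\mathbf 1_{[0,1]}$ makes every agent follow its $k$ nearest neighbors. He proved that the velocities reach a consensus if the trajectory spends an infinite time in a strongly connected configuration. He also showed by an example that initial connectivity may be lost. A hypothesis on the unknown trajectory is common in consensus theory since \cite{JLM}, and the main difficulty is to remove it.

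Cucker and Dong \cite{CD} removed it when $k$ is at least about $N/2$. Martin \cite{Martin} gave conditions on the initial data under which enough of the initial graph survives. Random initial data were studied by Tang and Guo \cite{TG} and by Chen, Liu and Guo \cite{CLG} for Vicsek-type models, by Chen, Chen and Guo \cite{CCG1,CCG2} for their nearest neighbor versions, and by Chen and Liu \cite{CL} for a discrete-time Cucker-Smale model with local metric interactions. These works are the closest to ours. They obtain consensus with $O(\log N)$ neighbors, the order needed for connectivity of the initial graph \cite{XK,BBSW}, when the speed is sufficiently small. Arguments of this type bound the relative displacement of two neighbors by the velocity spread times the relaxation time of the whole graph. That time is at least of order $(N/k)^{2/d}$, so the speed has to vanish at least like a power of $N$, even relative to the interaction range. Continuum topological models and their derivation are studied in \cite{H,ST,BCR,LP}, and strong short-range interactions in \cite{MPT}. To our knowledge, no earlier result gives flocking with polylogarithmically many neighbors when the density, the total coupling strength and the velocity dispersion stay fixed as $N\to\infty$.

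We prove such a result for the symmetrized rates
\begin{equation}\label{rates}
g_{ij}=(1-\theta)\min(a_{ij},a_{ji})+\theta\max(a_{ij},a_{ji}),\qquad a_{ij}=g(\alpha_{ij}/k),
\end{equation}
with any $\theta\in[0,1]$. For $\theta=0$ only mutual neighbors interact, and for $\theta=1$ the graph is the undirected nearest neighbor graph. The value $\theta=1/2$ is the symmetrization used in the analysis of starling data in \cite{Bialek}. At unit density the interaction range is of order $r=k^{1/d}$. For independent velocities with dispersion $\sigma$, flocking takes place with high probability if
\[
\sigma\le r(\log N)^{-A}\qquad\text{and}\qquad
\begin{cases}k\ge k_0\log N&\text{for independent uniform positions,}\\ k\ge k_0&\text{for evenly spread random positions.}\end{cases}
\]
Conservation of momentum is essential to the proof. Our positive result therefore does not cover the unsymmetrized rates $a_{ij}$ of \cite{H}, for which the corresponding question remains open.

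The reason for the improvement is that the graph is endangered only by velocity \emph{gradients}. For the heat equation with independent random data the gradient decays like $t^{-d/4-1/2}$. Its integral up to the relaxation time is at most logarithmic in $N$ exactly when $d\ge2$. To use this observation we must deal with a disordered graph that has a free boundary and switches in a way correlated with the velocities. We show that one family of approximate heat kernels serves all graphs that a small deformation of the group can produce. The error is so small that it can be summed over all scales, whatever the history of the switches.

The principle that regularity is inherited from a homogenized equation goes back to \cite{AL}; see \cite{AKM} for random media and \cite{CGL,AV} for static point clouds. We construct correctors by the method of Gloria and Otto \cite{GO}, which combines a massive term with a sensitivity estimate. As in \cite{GNO}, we use the hole-filling argument of \cite{Widman}.

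The paper is organized as follows. Section \ref{sec:model} specifies the model and gives two examples that limit what can be true. Section \ref{sec:flocking} contains the main theorem and derives it from a homogenization estimate, which is proved in Section \ref{sec:limit}. Section \ref{sec:other} treats metric interactions and the role of the dimension.

\section{Formulation of the model and its main properties}\label{sec:model}

We fix $\theta\in[0,1]$ and a nonincreasing function $g:[0,\infty)\to[0,1]$ that is positive near the origin and vanishes on $(1,\infty)$. We also fix a bounded connected open set $\Omega\subset\R^d$ of unit volume with $C^\infty$ boundary. Except in Example \ref{ex3}, the dimension is $d\ge2$. Positive constants $c,C$ depend only on these data, and $N$ is always sufficiently large.

The rates are discontinuous in the positions, so we use a notion of solution that permits ties and sliding motions.

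\begin{defin}
Let $G(x)=(g_{ij})$ be the matrix \eqref{rates} of a configuration $x=(x_i)$. A \emph{solution} is a locally absolutely continuous curve that satisfies \eqref{model} for almost every $t\ge0$, with a matrix in the convex hull of all limits of $G(x^m)$ along sequences $x^m\to x(t)$. The solution \emph{flocks} if all velocities converge to a common vector and all mutual distances stay bounded.
\end{defin}

Global solutions exist for all initial data by the standard theory of differential inclusions \cite{Filippov}. We do not need uniqueness, because our estimates hold for every solution. The convex hull of the velocities does not expand, since $g_{ij}\ge0$. The mean velocity is conserved, since $g_{ij}=g_{ji}$, and we denote it by $v^\infty$.

The group initially occupies $N^{1/d}\Omega$, in one of the following two ways.
\begin{itemize}
\item[(U)] \emph{Uniform positions.} There are $N$ agents, independent and uniformly distributed in $N^{1/d}\Omega$.
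\item[(S)] \emph{Evenly spread positions.} One uniform point is drawn independently in each cell of the lattice $\mathbb Z^d$. The agents are the $(1+o(1))N$ points that lie in $N^{1/d}\Omega$.
\end{itemize}
Our standing assumption on the integer $k$, with a large constant $k_0$, is
\begin{equation}\label{krange}
k_0\log N\le k\le\sqrt N\quad\text{in case (U)},\qquad k_0\le k\le\sqrt N\quad\text{in case (S)}.
\end{equation}
Recall that $r=k^{1/d}$. We measure the initial velocities by
\begin{equation}\label{norm}
[v]=\max\Big\{\max_i|v_i-v^\infty|,\ \sup_Q\frac1{r\,\ell(Q)^{d-1}}\Big|\sum_{x_i(0)\in Q}(v_i-v^\infty)\Big|\Big\},
\end{equation}
where $Q$ runs over the half-open axis-parallel cubes of side $\ell(Q)\ge r$. Thus the excess momentum of a cube is compared with its surface area. We will see that independent velocities with dispersion $\sigma$ satisfy $[v]\le C\sigma\sqrt{\log N}$ with high probability.

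The first example shows that the order $\log N$ in \eqref{krange} cannot be lowered. It uses the isolated clusters familiar from \cite{XK,BBSW,CCG2}, placed so that they can leave the group.

\begin{example}\label{ex1}
Consider case (U) with $1\le k\le c\log N$, where $c$ is small. With probability tending to one, the following statements hold.
\begin{itemize}
\item[(a)] There are solutions with arbitrarily small $[v(0)]$ that do not flock.
\item[(b)] If $\theta=0$ and the velocities are independent of the positions and of each other, uniform on $\{-\sigma,\sigma\}^d$ with any $\sigma>0$, then no solution flocks. The same is true for the unsymmetrized rates $a_{ij}$.
\end{itemize}
Take $r$ as the unit of length, so that the domain is $L\Omega$ with $L=(N/k)^{1/d}$. First replace the agents by a Poisson process of intensity $k$. For a unit vector $e$ let $z_e$ maximize $e\cdot z$ over $L\overline\Omega$. The outer normal at $z_e$ is $e$, and the normal field is $C/L$-Lipschitz. Hence there are $cL$ vectors $e$, with all components at least $1/(2\sqrt d)$, for which the balls $B(z_e,3)$ are disjoint.

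For each such $e$ choose a bounded number of disjoint balls of a fixed radius in $L\Omega\cap B(z_e,3)\setminus B(z_e,3/2)$. Do this so that the $1/10$-neighborhood of every point of the hemisphere $\{|z-z_e|=2,\ (z-z_e)\cdot e\le0\}$ contains one of them. Put $\delta=1/(10\sqrt d)$. Consider the event that each of these balls holds at least $k+1$ agents, and that the agents in $B(z_e,3/2)$ form a set $\cI$ of exactly $k+1$ members, all in $B(z_e,\delta)$. These events are independent and have probability at least $e^{-Ck}$. One of them occurs, except with probability $\exp(-N^{1/(2d)})$. Conditioning on the total number $N$ multiplies this bound by at most $C\sqrt N$.

For (a), give the members of $\cI$ a common small velocity in the direction $e$ and leave the others at rest. An agent outside $\cI$, at distance $s\ge3/2$ from $z_e$, has $k+1$ resting agents within distance $|s-2|+1/10<s-\delta$. Its distance from $\cI$ is always at least $s-\delta$. So the two groups never interact, and free motion is a solution.

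For (b), require in addition that all members of $\cI$ have velocity $v^*=(\sigma,\dots,\sigma)$. This costs a factor $2^{-d(k+1)}$. In the frame moving with $v^*$, the displacement $z$ of any other agent has nonpositive components, so $z\cdot e\le-|z|/(2\sqrt d)$. Such an agent cannot enter $B(z_e,4\delta)$. Hence $\alpha_{ij}>k$ for $i\in\cI$, $j\notin\cI$ at all times, and $\cI$ keeps the velocity $v^*$. In the same way another group keeps the velocity $-v^*$.
\end{example}

The second example identifies $r$ as the largest possible velocity scale.

\begin{example}\label{ex2}
Under \eqref{krange}, with probability tending to one there are initial velocities with $[v(0)]\le Cr$ for which no solution flocks.

Again take $r$ as the unit of length. By Chernoff's inequality in case (U), and trivially in case (S), we may assume that every ball of radius $s\in[C,L]$ centered in the domain holds between $cks^d$ and $Cks^d$ agents. Let $\cI$ consist of the $k+1$ agents nearest to a point $z_e$ as above. For some constant $C_0\ge1$ we have $\cI\subset B(z_e,C_0)$, and every agent has $k+1$ members of its own group ($\cI$ or its complement) within distance $C_0$. Give $\cI$ the velocity $\sigma e$ and the others velocity zero. Then $[v(0)]\le4\sigma$.

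Up to the time $t_0=(2C_0+3)/\sigma$ each agent moves a bounded distance, so $\sum_jg_{ij}\le Ck$. The velocities therefore change by at most a constant $C_1$ independent of $\sigma$. If $\sigma$ is a large constant, then at time $t_0$ the groups are separated in the direction $e$ by a gap of at least $C_0+2$. Every agent still has $k+1$ members of its own group within the radius $C_0+1$, so the groups do not interact. As long as this is so, the gap grows at a rate at least $\sigma-2C_1$ and the radius at a rate at most $2C_1$. For $\sigma>4C_1$ the groups separate forever.
\end{example}

\section{Asymptotic flocking}\label{sec:flocking}

Our main result matches Example \ref{ex1} up to a constant and Example \ref{ex2} up to a power of $\log N$.

\begin{theorem}\label{thm}
Let $d\ge2$. There are positive constants $A,k_0,N_0,c$, depending only on $\Omega$, $g$ and $\theta$, such that the following holds for $N\ge N_0$ and $k$ as in \eqref{krange}. With probability at least $1-1/N$, the initial positions are such that every solution of \eqref{model}--\eqref{rates} with
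\[
[v(0)]\le r(\log N)^{-A}
\]
flocks. More precisely, for all $t\ge0$ and all $i,j$,
\begin{align}
\big|(x_i-x_j)(t)-(x_i-x_j)(0)\big|&\le\frac{\max\{r,|x_i(0)-x_j(0)|\}}{\log N},\label{shape}\\
\sum_i|v_i(t)-v^\infty|^2&\le e^{-c(k/N)^{2/d}t}\sum_i|v_i(0)-v^\infty|^2.\label{decay}
\end{align}
\end{theorem}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm}, let the initial velocities be independent and identically distributed, independent of the positions, with $\E\exp(|v_i-\E v_i|^2/\sigma^2)\le2$. If $\sigma\le k^{1/d}(\log N)^{-A-1}$, then for large $N$, with probability at least $1-2/N$, every solution satisfies \eqref{shape}--\eqref{decay}. In particular, for a fixed sub-Gaussian velocity law, $k=\lceil(\log N)^{d(A+2)}\rceil$ neighbors suffice.
\end{cor}

\subsection*{Notation and the homogenization estimate}

Let $K_0$ be a large constant and take $\ell_0=\lfloor r/K_0\rfloor$ as the unit of length. Time is not rescaled. The domain becomes $\Omega_L=L\Omega$ with $L=N^{1/d}/\ell_0\ge N^{1/(2d)}$. The density becomes $n=\ell_0^d$, and $K_0^d\le k/n\le(2K_0)^d$. We write $y_i=x_i(0)$. We work on the event that
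\begin{equation}\label{density}
\text{each unit lattice cube holds at most $2n$ agents, and at least $n/2$ if it lies in $\Omega_L$.}
\end{equation}
We use the parameters
\[
\Lambda=\log N,\qquad\eps=\Lambda^{-d-3},\qquad h=\Lambda^p,\qquad H=\Lambda h,
\]
where the constant $p\ge1$ is provided by Proposition \ref{prop} below. A configuration $x$ is \emph{admissible} if
\begin{equation}\label{adm}
|(x_i-x_j)-(y_i-y_j)|<h^{-1}\max\{1,|y_i-y_j|\}\qquad\text{for all }i,j.
\end{equation}
A matrix is \emph{admissible} if it lies in the closed convex hull of the matrices $G(x)$ with $x$ admissible.

Put $R_0=10\sqrt d$ and fix $s_0>0$ with $g(s_0)>0$. Choose $K_0$ so that \eqref{density} allows at most $s_0k$ agents in a ball of radius $R_0+2$. Then choose a constant $R\ge R_0$ so that \eqref{density} forces more than $k$ agents into every ball of radius $R-4$ centered in $\Omega_L$. Every admissible matrix is symmetric and satisfies
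\begin{equation}\label{ell}
g(s_0)\,\mathbf 1_{\{|y_i-y_j|\le R_0\}}\le g_{ij}\le\mathbf 1_{\{|y_i-y_j|\le R\}}.
\end{equation}

We regard a family $u=(u_i)$ as a function of the initial positions. Set $\mu=n^{-1}\sum_i\delta_{y_i}$ and $\langle f,u\rangle=\int fu\dd\mu$, and let $(u)_{x,\rho}$ be the $\mu$-average of $u$ over $B(x,\rho)$. Define
\[
\cE_G(f,u)=\frac1{2nk}\sum_{i,j}g_{ij}(f_j-f_i)(u_j-u_i),\qquad
|Du|_i^2=\frac1n\sum_{j:\,|y_j-y_i|\le R}|u_j-u_i|^2 ,
\]
and define $|D_0u|$ in the same way with $R_0$ in place of $R$. The velocity equation reads $\langle f,\dot v\rangle=-\cE_{G(t)}(f,v)$. Vector functions are treated componentwise.

Fix a smooth $\omega$ with $\mathbf 1_{B(0,4\sqrt d)}\le\omega\le\mathbf 1_{B(0,5\sqrt d)}$. Then $\omega*\mu\ge1/2$ on $\Omega_L$, and we interpolate $u$ by $\tilde u=\omega*(u\mu)/(\omega*\mu)$. Any two points of $B(x,5\sqrt d)$ are within distance $R_0$, so
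\begin{equation}\label{interp}
|\nabla\tilde u(x)|^2+\int_{B(x,5\sqrt d)}|u-\tilde u(x)|^2\dd\mu\le C\int_{B(x,5\sqrt d)}|D_0u|^2\dd\mu,\qquad x\in\Omega_L.
\end{equation}
Since $\Omega$ is smooth and connected, any $x,y\in\Omega_L$ are joined in $\Omega_L$ by a path of length at most $C|x-y|$. Moreover, the usual Poincar\'e inequality for $\tilde u$ and \eqref{interp} give, for $x\in\Omega_L$ and $\rho\ge R_0$,
\begin{equation}\label{P}
\int_{B(x,\rho)}|u-(u)_{x,\rho}|^2\dd\mu+\int_{B(x,\rho)\cap\Omega_L}|\tilde u-(u)_{x,\rho}|^2\dd y\le C\rho^2\int_{B(x,C\rho)}|D_0u|^2\dd\mu .
\end{equation}
Used at a bounded scale, \eqref{P} shows that the integral of $|Du|^2$ over a set is at most $C$ times the integral of $|D_0u|^2$ over its $C$-neighborhood.

For $x\in\Omega_L$ and $R_0\le\rho\le L$ we introduce two weights and a norm,
\[
w_{x,\rho}(y)=\frac{\rho^{-d}}{(1+|y-x|/\rho)^{d+1}},\qquad
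W_{x,\rho}(y)=\frac{\rho^{-d}}{(1+|y-x|/\rho)^{d+4}},\qquad
\|f\|_{x,\rho}^2=\int|f|^2w_{x,\rho}\dd\mu .
\]
The average of $|Du|^2$ over $B(x,2^j\rho)$ is at most $C2^j\|Du\|_{x,\rho}^2$. By \eqref{P} and telescoping, the average of $|u-(u)_{x,\rho}|^2$ over this ball is at most $C2^{3j}\rho^2\|Du\|_{x,\rho}^2$, and likewise for $\tilde u$. Summing with the factors $2^{-4j}$ gives
\begin{equation}\label{WP}
\int|u-(u)_{x,\rho}|^2W_{x,\rho}\dd\mu+\int_{\Omega_L}|\tilde u-(u)_{x,\rho}|^2W_{x,\rho}\dd y\le C\rho^2\|Du\|_{x,\rho}^2.
\end{equation}
Finally, $\cT(x,\rho)$ denotes the set of $\varphi\in C^2(\overline{\Omega_L})$ with $|\nabla^m\varphi|\le\rho^{-m}W_{x,\rho}$ for $m=0,1,2$.

\begin{proposition}\label{prop}
There are constants $p\ge1$ and $k_0$ such that, under \eqref{krange}, the following holds with probability at least $1-1/N$. The bounds \eqref{density} are valid. There are a number $\nu\in[c,C]$ and vectors $\chi_i\in\R^d$ with $|\chi_i|\le h$ such that the functions
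\[
\varphi^\sharp_i=\varphi(y_i)+\chi_i\cdot\nabla\varphi(y_i)
\]
satisfy
\begin{align}
\Big|\cE_G(\varphi^\sharp,u)-\nu\int_{\Omega_L}\nabla\varphi\cdot\nabla\tilde u\dd y\Big|&\le C\eps\rho^{-1}\|Du\|_{x,\rho},\label{hom1}\\
\Big|\langle\varphi^\sharp,u\rangle-\int_{\Omega_L}\varphi\,\tilde u\dd y\Big|&\le C\eps\big(|(u)_{x,\rho}|+\rho\|Du\|_{x,\rho}\big)\label{hom2}
\end{align}
for all $x\in\Omega_L$, $h\le\rho\le L$, $\varphi\in\cT(x,\rho)$, all functions $u$ and all admissible matrices $G$.
\end{proposition}

The point is that $\nu$ and $\chi$ do not depend on $G$. We prove the proposition in Section \ref{sec:limit}. Given this result, the proof of Theorem \ref{thm} is deterministic.

\begin{proof}[Proof of Theorem \ref{thm}]
We work on the event of Proposition \ref{prop}, in the frame where $v^\infty=0$. In the new units there is $\sigma\le C\Lambda^{-A}$ such that
\begin{equation}\label{data}
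|v_i(t)|\le\sigma\quad\text{for all }i,t,\qquad\Big|\int_Qv(0)\dd\mu\Big|\le\sigma\,\ell(Q)^{d-1}\quad\text{if }\ell(Q)\ge1.
\end{equation}
Let $T<\infty$ be such that $x(t)$ is admissible on $[0,T]$. Since \eqref{adm} is an open condition, the matrix $G(t)$ is admissible for almost every $t\le T$. No constant below depends on $T$.

\medskip\noindent\textbf{Step 1: Approximate heat kernels.}
We use the classical bounds for the Neumann heat kernel $q^\Omega$ of a smooth bounded domain,
\[
|\nabla_x^a\nabla_y^mq^\Omega_t(x,y)|\le
\begin{cases}Ct^{-(d+a+m)/2}e^{-|x-y|^2/(Ct)},&0<t\le1,\\ Ce^{-ct},&t\ge1,\ a+m\ge1,\end{cases}
\]
with $a\le1$ and $m\le4$. For short times see \cite{EI}. The mixed derivatives and the long-time bound follow from symmetry, the semigroup property and the spectral gap.

Let $q_\tau$ be the Neumann heat kernel of $\nu\Delta$ in $\Omega_L$. Fix $x\in\Omega_L$ and a unit vector $e$. For $\tau\ge h^2$ put
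\[
\varphi_\tau=e\cdot\nabla_xq_\tau(x,\cdot),\qquad\rho=\rho(\tau)=\min\{\sqrt\tau,L\},\qquad\gamma=\gamma(\tau)=\tau^{-1}e^{-2\lambda\tau/L^2}.
\]
If the constant $\lambda\in(0,1)$ is small enough, scaling gives
\[
\varphi_\tau\in C\rho\gamma\,\cT(x,\rho),\qquad\partial_\tau\varphi_\tau=\nu\Delta\varphi_\tau\in C\rho^{-1}\gamma\,\cT(x,\rho).
\]
Both functions have integral zero. By \eqref{hom2} with $u=1$, the number $m(\tau)=\langle\varphi_\tau^\sharp,1\rangle$ satisfies $|m|\le C\eps\rho\gamma$ and $|m'|\le C\eps\rho^{-1}\gamma$. Let $\kappa_\tau(y)$ be the multiple of $e^{-|y-x|^2/\tau}$ with $\langle\kappa_\tau,1\rangle=1$. Then $\kappa_\tau+\rho|\nabla\kappa_\tau|+\rho^2|\partial_\tau\kappa_\tau|\le CW_{x,\rho}$. We define
\[
\Phi_\tau=\varphi_\tau^\sharp-m(\tau)\kappa_\tau,\qquad\text{so that}\quad\langle\Phi_\tau,1\rangle=0 .
\]
We claim that for all $u$ and all admissible $G$,
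\begin{equation}\label{kernel}
|\langle\partial_\tau\Phi_\tau,u\rangle+\cE_G(\Phi_\tau,u)|\le C\eps\gamma\|Du\|_{x,\rho},\qquad
\Big|\langle\Phi_\tau,u\rangle-\int_{\Omega_L}\varphi_\tau\tilde u\dd y\Big|\le C\eps\|Du\|_{x,\rho}.
\end{equation}
Neither inequality changes when a constant is added to $u$, so we may assume $(u)_{x,\rho}=0$. The terms containing $m\kappa_\tau$ then obey the stated bounds by \eqref{WP} and $\rho^2\gamma\le1$. For the other terms we use \eqref{hom1}, \eqref{hom2} and the identity $\int\partial_\tau\varphi_\tau\,\tilde u+\nu\int\nabla\varphi_\tau\cdot\nabla\tilde u=0$, which holds by the Neumann condition.

\medskip\noindent\textbf{Step 2: The initial velocities.}
Suppose that $|f|+\rho|\nabla f|\le W_{x,\rho}$ on $\Omega_L$. Let $2^J\le\rho<2^{J+1}$. In each dyadic cube $Q$ of side $2^j$, $0\le j\le J$, that meets $\Omega_L$, choose $z_Q\in Q\cap\Omega_L$ and put $f_j=f(z_Q)$ on $Q$. Write
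\[
f=(f-f_0)+\sum_{j<J}(f_j-f_{j+1})+f_J.
\]
On a cube $Q$ of side $2^j$, the function $f_j-f_{j+1}$ is a constant of size at most $C2^j\rho^{-1}W_{x,\rho}(z_Q)$. Since $\sum_Q2^{jd}W_{x,\rho}(z_Q)\le C$, its pairing with $v(0)$ is at most $C\sigma/\rho$ by \eqref{data}. The same argument applies to $f_J$. For $f-f_0$ we use $|v(0)|\le\sigma$. Hence $|\langle f,v(0)\rangle|\le C\Lambda\sigma/\rho$.

We apply this to multiples of $\varphi_\tau$ and $\kappa_\tau$, and we bound $\chi\cdot\nabla\varphi_\tau$ by $Ch\gamma W_{x,\rho}$. The result is
\begin{equation}\label{initial}
|\langle\Phi_\tau,v(0)\rangle|\le Ch\sigma\gamma(\tau).
\end{equation}

\medskip\noindent\textbf{Step 3: The smoothed velocity.}
Let $I_t=[(t-H^2)_+,t]$ and
\[
a(t)=\frac{e^{-\lambda t/L^2}}{1+t/H^2},\qquad
\cG=\sup_{x\in\Omega_L,\ 0\le t\le T}\ \frac1{a(t)}\Big(\frac1{H^2}\int_{I_t}\|Dv(s)\|_{x,H}^2\dd s\Big)^{1/2}<\infty .
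\]
Our aim is to prove $\cG\le C\sigma$. A pointwise comparison of the weights shows that
\begin{equation}\label{scales}
\|f\|_{x,\rho}^2\le\Lambda^d\|f\|_{x,H}^2\quad(h\le\rho\le H),\qquad
\|f\|_{x,\rho}^2\le C\int_{\Omega_L}w_{x,\rho}(y)\,\frac1{H^d}\int_{B(y,H)}|f|^2\dd\mu\dd y\quad(\rho\ge H).
\end{equation}
In particular, replacing $\|\cdot\|_{x,H}$ by $\|\cdot\|_{x,\rho}$ with a fixed $\rho\in[H,L]$ increases $\cG$ by at most a constant factor.

Put $V(t,x)=\int_{\Omega_L}q_{h^2}(x,y)\tilde v(t,y)\dd y$. We differentiate $\langle\Phi_\tau,v(s)\rangle$ in $s$, with $\tau=h^2+t-s$, and use \eqref{kernel} and \eqref{initial}:
\[
|\nabla V(t,x)|\le Ch\sigma\gamma(h^2+t)+C\eps\int_0^t\gamma(\tau)\|Dv(s)\|_{x,\rho(\tau)}\dd s+C\eps\|Dv(t)\|_{x,h}.
\]
The first term is at most $C\sigma a(t)$, because $\gamma(h^2+t)\le h^{-2}a(t)$. We split the integral over the intervals $I_{t-jH^2}$, $0\le j\le b:=t/H^2$. By \eqref{scales} and $\gamma\le h^{-2}$, the interval with $j=0$ contributes at most $C\Lambda^{2+d/2}\cG a(t)$. On each of the others, $\rho(\tau)$ is at least $H$ and varies by a bounded factor. With $\delta=\lambda H^2/L^2$, together they contribute at most
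\[
C\cG\sum_{1\le j\le b}\frac{e^{-2\delta j}}j\,a(t-jH^2)
=C\cG a(t)\sum_{1\le j\le b}e^{-\delta j}\Big(\frac1j+\frac1{1+b-j}\Big)\le C\Lambda\cG a(t).
\]
Here we used the rearrangement inequality and $\sum_je^{-\delta j}/j\le C\Lambda$. Since $\eps=\Lambda^{-d-3}$, we obtain
\begin{equation}\label{gradV}
|\nabla V(t,x)|\le C(\sigma+\Lambda^{-1}\cG)a(t)+C\eps\|Dv(t)\|_{x,h}.
\end{equation}

\medskip\noindent\textbf{Step 4: The velocity gradient.}
We first bound the oscillation
\[
O(s,x)=H^{-d-2}\int_{B(x,4H)}|v(s)-(v(s))_{x,4H}|^2\dd\mu .
\]
The kernel $q_{h^2}(y,\cdot)$ has mass one and is at most $CW_{y,h}$. Hence \eqref{WP} gives
\[
h^{-d}\int_{B(y,h)}|v(s)-V(s,y)|^2\dd\mu\le Ch^2\|Dv(s)\|_{y,h}^2.
\]
We integrate this over $y\in B(x,5H)\cap\Omega_L$ and note that $\int_{B(x,5H)}w_{y,h}\dd y\le CH^dw_{x,H}$. Comparing $v$ with the constant $V(s,x)$, we find
\[
O(s,x)\le C\sup_{B(x,CH)\cap\Omega_L}|\nabla V(s)|^2+C\Lambda^{-2}\|Dv(s)\|_{x,H}^2 .
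\]
For $|y-x|\le CH$ we have $\|Dv\|_{y,h}^2\le C\Lambda^d\|Dv\|_{x,H}^2$. So \eqref{gradV} yields
\begin{equation}\label{osc}
O(s,x)\le C(\sigma+\Lambda^{-1}\cG)^2a(s)^2+C\Lambda^{-2}\|Dv(s)\|_{x,H}^2 .
\end{equation}

Next we use a local energy estimate. Let $\eta$ be a $C/H$-Lipschitz cutoff that equals one on $B(x,2H)$ and vanishes outside $B(x,3H)$. Let $f(s)$ be $v(s)$ minus its average with respect to $\eta^2\mu$. The identity
\begin{equation}\label{id}
(\eta_j^2f_j-\eta_i^2f_i)(f_j-f_i)=(\eta_jf_j-\eta_if_i)^2-(\eta_j-\eta_i)^2f_if_j
\end{equation}
and \eqref{ell} imply
\[
\frac{\mathrm d}{\mathrm ds}\int\eta^2|f|^2\dd\mu=-2\cE_{G(s)}(\eta^2f,f)\le-c\int_{B(x,H)}|Dv|^2\dd\mu+CH^dO(s,x).
\]
We also have $\int\eta^2|f|^2\dd\mu\le H^{d+2}O(s,x)$. For $t\ge2H^2$ we multiply by a function of $s$ that rises linearly from $0$ to $1$ on $I_{t-H^2}$ and equals one on $I_t$. Integration gives
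\[
\frac1{H^{d+2}}\int_{I_t}\int_{B(x,H)}|Dv|^2\dd\mu\dd s\le\frac C{H^2}\int_{t-2H^2}^tO(s,x)\dd s\le C(\sigma+\Lambda^{-1}\cG)^2a(t)^2 .
\]
In the last step we used \eqref{osc} and $a(s)\le Ca(t)$ on this time interval. For $t\le2H^2$ the final bound holds as well, because $|Dv|\le C\sigma$ and $a(t)\ge c$. By \eqref{scales} with $\rho=H$ we conclude that $\cG\le C\sigma+C\Lambda^{-1}\cG$. For large $N$ this gives $\cG\le C\sigma$.

\medskip\noindent\textbf{Step 5: Conclusion.}
Put $F(t,x)=H^{d/2}\|Dv(t)\|_{x,H}$. Up to a constant, this function bounds the $L^2(\mu)$-norm of $Dv(t)$ on balls of bounded radius around $x$. Since $\sum_{j\ge0}a(jH^2)\le C\Lambda$, Step 4 gives
\begin{equation}\label{strain}
\sup_{x\in\Omega_L}\int_0^TF(t,x)\dd t\le CH^{2+d/2}\Lambda\sigma .
\end{equation}
By \eqref{interp} we have $|\nabla\tilde v|\le CF$. The difference $z_i=v_i-\tilde v(y_i)$ satisfies
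\[
\dot z_i=-\Big(\frac1k\sum_jg_{ij}\Big)z_i+\frac1k\sum_jg_{ij}\big(v_j-\tilde v(y_i)\big)-\partial_t\tilde v(y_i).
\]
The coefficient in parentheses is at least $c$ by \eqref{ell}. The second term is at most $CF(t,y_i)$ by \eqref{interp} and \eqref{P}. So is the third, which is a local average of accelerations $|\dot v_j|\le C|Dv|_j$. Hence $\int_0^T|z_i|\dd t\le C\sigma+C\int_0^TF(t,y_i)\dd t$. Joining $y_i$ to $y_j$ by a path of length at most $C|y_i-y_j|$ and using \eqref{strain}, we obtain
\[
\int_0^T|v_i-v_j|\dd t\le CH^{2+d/2}\Lambda\sigma\max\{1,|y_i-y_j|\}\le\frac1{2h}\max\{1,|y_i-y_j|\},
\]
where we chose $A=(p+1)(3+d/2)+1$.

Thus \eqref{adm} holds on $[0,T]$ with half of its right-hand side. By continuity $x(t)$ is admissible for all $t\ge0$, which implies \eqref{shape}. Finally, \eqref{ell} and \eqref{P} with $\rho=CL$ give $\frac{\mathrm d}{\mathrm dt}\langle v,v\rangle=-2\cE_{G(t)}(v,v)\le-cL^{-2}\langle v,v\rangle$. This is \eqref{decay}.
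\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We return to the original units and condition on positions in the event of Proposition \ref{prop}. A cube $Q$ of side $\ell\ge r$ holds at most $C\ell^d$ agents. The sum in \eqref{norm} is a linear combination of the variables $v_i-\E v_i$ whose squared coefficients add up to at most $C\ell^d$. Cubes cut out at most $(CN)^{2d}$ different sets of agents. By the sub-Gaussian tail bound, with probability at least $1-1/N$ all these sums are at most $C\sigma\ell^{d/2}\sqrt{\log N}$, and $\max_i|v_i-v^\infty|\le C\sigma\sqrt{\log N}$. Since $d\ge2$, we have $\ell^{d/2}\le r\ell^{d-1}$. Hence $[v(0)]\le C\sigma\sqrt{\log N}$ and Theorem \ref{thm} applies.
\end{proof}

\begin{remark}
The event in Theorem \ref{thm} concerns the positions only, so the velocities may be chosen after the positions are known. Arbitrary velocities with $|v_i-v^\infty|\le\sigma$ satisfy $[v]\le C\sigma(N/k)^{1/d}$. Hence all of them lead to flocking if $\sigma/r\le(k/N)^{1/d}(\log N)^{-A-1}$. Even in this worst case the exponent is half of the one given by the relaxation time.
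\end{remark}

\section{Continuum limit of the alignment operator}\label{sec:limit}

In this section we prove Proposition \ref{prop}. We first extend the positions to an infinite random set $\cY\subset\R^d$. In case (S) we keep the points of all cells, so every unit cube holds exactly $n$ points. In case (U) we take a Poisson process of intensity $n$ and condition it, independently in each unit cube, to have between $n/2$ and $2n$ points there.

For large $k_0$, Chernoff's inequality shows that this conditioning changes the law in $\Omega_L$ by at most $N^{-3}$ in total variation, and the mean density by a factor $1+O(N^{-3})$. The law (U) is obtained from the Poisson law by conditioning on an event of probability at least $cN^{-1/2}$. The conclusion of Proposition \ref{prop} depends only on the points in $\Omega_L$. It therefore suffices to prove it for $\cY\cap\Omega_L$ with failure probability at most $N^{-2}$.

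In both cases the contents of the unit cubes are independent. The law of $\cY$ is invariant under integer translations and signed permutations of the coordinates. Its factorial moment densities of order $m\le3$ are at most $Cn^m$.

Let $g^0_{ij}$ be the rates \eqref{rates} of the configuration $\cY$. They satisfy \eqref{ell}, and $g^0_{ij}$ depends only on the points within distance $2R$ of $y_i$. We write $\cE$ for the associated form and $(\mathcal Lu)_i=k^{-1}\sum_jg^0_{ij}(u_j-u_i)$. In the three lemmas below, $\mu$, $D$, $D_0$ and $\tilde u$ refer to all of $\cY$.

We use the following consequence of \cite[Theorem 6.7]{BLM}. Let $F$ be a bounded function of independent variables, and let $\delta_zF$ be the largest change of $F$ that can be caused by altering the variable with index $z$. If $\sum_z(\delta_zF)^2\le\Sigma$ for every configuration, then
\begin{equation}\label{conc}
\mathbb P(|F-\E F|>s)\le2e^{-s^2/(2\Sigma)}.
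\end{equation}
The case of countably many variables follows by conditioning on finitely many of them and passing to the limit.

For a large number $S$ let $\chi:\cY\to\R^d$ be the unique bounded solution of
\begin{equation}\label{corr}
S^{-2}\chi=\mathcal L\xi,\qquad\xi_i=y_i+\chi_i .
\end{equation}
Since $|\mathcal Ly|\le C$, it exists by the contraction principle, and $|\chi|\le CS^2$ by the maximum principle. By uniqueness, $\chi$ is stationary under integer translations.

\begin{lemma}\label{lem1}
Put $\mathcal W(x,\rho)=\int_{B(x,\rho)}(|D_0\chi|^2+S^{-2}|\chi|^2)\dd\mu$. There is a constant $\beta\in(0,1)$, independent of $S$, such that for every realization of $\cY$ and every $x$,
\[
\mathcal W(x,S)\le CS^d,\qquad\mathcal W(x,1)\le CS^{d-\beta}.
\]
\end{lemma}

\begin{proof}
We treat one component of $\chi$. Let $m$ be a constant, $f=\chi-m$, and let $\eta$ be a cutoff. We test \eqref{corr} with $\eta^2f$ and use \eqref{id}. In the term $\cE(\eta^2f,y)$ we write $\eta_j^2f_j-\eta_i^2f_i=\eta_j(\eta_jf_j-\eta_if_i)+(\eta_j-\eta_i)\eta_if_i$ and apply Young's inequality. This gives
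\[
\tfrac12\cE(\eta f,\eta f)+S^{-2}\langle\eta^2f,\chi\rangle\le C\int\big(|D\eta|^2f^2+\eta^2\big)\dd\mu .
\]
First take $m=0$ and $\eta(y)=\min\{1,e^{-\delta(|y-x|/S-2)}\}$. Then $|D\eta|\le C\delta\eta/S$. For a small constant $\delta$ the first term on the right is absorbed, and the first bound follows.

Next let $\rho\ge\rho_0$, where $\rho_0$ is a large constant. Take a $C/\rho$-Lipschitz cutoff $\eta$ that equals one on $B(x,4\rho)$ and vanishes outside $B(x,5\rho)$. Let $m$ be the average of $\chi$ over the annulus $3\rho<|y-x|<6\rho$, which contains the support of $D\eta$. Annuli are connected because $d\ge2$. The Poincar\'e inequality on an annulus and \eqref{interp} bound $\int|D\eta|^2f^2\dd\mu$ by $C(\mathcal W(x,7\rho)-\mathcal W(x,\rho))$. By Jensen's inequality the same bound holds for $S^{-2}m^2\rho^d$. Since $f\chi\ge(\chi^2-m^2)/2$, we obtain
\[
\mathcal W(x,\rho)\le C\big(\mathcal W(x,7\rho)-\mathcal W(x,\rho)\big)+C\rho^d .
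\]
Hence $\mathcal W(x,\rho)\le7^{-\beta}\mathcal W(x,7\rho)+\rho^d$ for some $\beta\in(0,1)$. Iteration from $\rho_0$ up to a radius in $(S/7,S]$ proves the second bound.
\end{proof}

We now fix the scales, and with them the constant $p$:
\[
S=\eps^{-(d+4)/\beta},\qquad M=\eps S,\qquad h=S^{12}.
\]
Let $\zeta=M^{-d}\zeta_1(\cdot/M)$, where $\zeta_1$ is a fixed smooth even probability density supported in the unit ball. Define the matrix-valued flux
\[
J_i=\frac1{2k}\sum_jg^0_{ij}(\xi_j-\xi_i)\otimes(y_j-y_i).
\]

\begin{lemma}\label{lem2}
There is a deterministic $\nu\in[c,C]$ such that, with probability at least $1-N^{-3}$,
\[
|\zeta*(J\mu)-\nu\,\mathrm{Id}|+|\zeta*\mu-1|\le C\eps\qquad\text{on }\Omega_L.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The mean.}
By the symmetries of the law, $\E\int_{[0,1)^d}J\dd\mu=\nu\,\mathrm{Id}$ for a number $\nu$. Lemma \ref{lem1} and stationarity give $\E\int_{[0,1)^d}|J|\dd\mu\le C$. Thus $\nu\le C$, and comparison with a Riemann sum gives $\E\,\zeta*(J\mu)=\nu\,\mathrm{Id}+O(1/M)$. In the same way $\E\,\zeta*\mu=1+O(1/M)$. Note that $1/M\le\eps$.

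Let $\bar\cE(f,u)$ be the expectation of the part of the sum $\cE(f,u)$ with $y_i\in[0,1)^d$. Superscripts denote components. Stationarity allows summation by parts against $\chi^1$, so $\bar\cE(\xi^1,\chi^1)=-S^{-2}\E\int_{[0,1)^d}(\chi^1)^2\dd\mu\le0$. By \eqref{ell} and \eqref{interp},
\[
\nu=\bar\cE(\xi^1,y^1)\ge\bar\cE(\xi^1,\xi^1)\ge c\,\E\big|\tilde\xi^1(e_1)-\tilde\xi^1(0)\big|^2\ge c .
\]
The last inequality holds because $\tilde\xi^1(e_1)-\tilde\xi^1(0)$ has mean one.

\medskip\noindent\textbf{Step 2: The fluctuations.}
Fix $x$ and a matrix entry $(a,b)$. For brevity we write $\chi$ and $y$ for the scalar functions $\chi^a$ and $y^a$. The entry of $\zeta*(J\mu)(x)$ is $F=\Gamma(y+\chi)$, where
\[
\Gamma(u)=\frac1{2nk}\sum_{i,j}\zeta(x-y_i)\,g^0_{ij}(u_j-u_i)(y_j-y_i)^b,\qquad|\Gamma(u)|\le CM^{-d/2}\cE(u,u)^{1/2}.
\]
Put $\cB=\cE+S^{-2}\langle\cdot,\cdot\rangle$ and let $\psi\in L^2(\mu)$ solve $\cB(\psi,\cdot)=\Gamma$. Then $\cB(\psi,\psi)\le CM^{-d}$. The source has finite support and $(S^{-2}-\mathcal L)^{-1}$ is bounded on $L^1(\mu)$. So $\psi$ is summable, and its equation may be tested with bounded functions.

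Alter the configuration in the unit cube $Q_z$, $z\in\mathbb Z^d$, and mark the new objects with a prime. We transfer $\psi$ to the new configuration by keeping it outside $Q_z$ and using its old average over $Q_z$ inside; call the result $\psi^*$. In the same way we transfer $\chi'$ to the old configuration and call the result $\chi^*$. Equation \eqref{corr} gives $\cB(\psi,\chi)+\cE(\psi,y)=0$ and $\cB'(\psi^*,\chi')+\cE'(\psi^*,y)=0$. Together with $\Gamma(\chi^*-\chi)=\cB(\psi,\chi^*-\chi)$, this yields
\[
F'-F=\big[\Gamma'(y+\chi')-\Gamma(y+\chi^*)\big]+\big[\cB(\psi,\chi^*)-\cB'(\psi^*,\chi')\big]+\big[\cE(\psi,y)-\cE'(\psi^*,y)\big].
\]
In each bracket all terms cancel, except those that involve points within a bounded distance of $z$. Put $E_z^2=\int_{B(z,C)}(|D_0\psi|^2+S^{-2}\psi^2)\dd\mu$. By the Poincar\'e inequality at a bounded scale, the contributions of these points to $\cB(\psi,\psi)$ and $\cB'(\psi^*,\psi^*)$ are at most $CE_z^2$. The corresponding contributions for $\chi'$ and $\chi^*$ are at most $CS^{d-\beta}$, by Lemma \ref{lem1} for the new configuration. The Cauchy-Schwarz inequality gives
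\[
\delta_zF\le CS^{(d-\beta)/2}\big(E_z+M^{-d}\mathbf 1_{\{|z-x|\le CM\}}\big).
\]
The numbers $E_z$ depend only on the old configuration, and $\sum_zE_z^2\le C\cB(\psi,\psi)$. Therefore
\[
\sum_z(\delta_zF)^2\le CS^{d-\beta}M^{-d}=C\eps^4 .
\]
For $F=\zeta*\mu(x)$ the same bound is immediate. By \eqref{conc}, a deviation larger than $\eps$ has probability at most $2\exp(-c\eps^{-2})$, which is smaller than any power of $1/N$. Both functions of $x$ are $CS^2$-Lipschitz. A union bound over a grid of mesh $S^{-3}$ completes the proof.
\end{proof}

The next lemma shows that an admissible deformation changes only a small proportion of the rates. We will use that, for $h\le\rho\le L$, the layer of width $3\sqrt\rho$ along $\partial\Omega_L$ has mass at most $C\rho^{-1/2}$ for both $w_{x,\rho}\mu$ and $w_{x,\rho}\dd y$. Indeed, it meets every ball of radius $\rho$ in a volume at most $C\rho^{d-1/2}$.

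\begin{lemma}\label{lem3}
With probability at least $1-N^{-3}$, for all admissible $G$, all $x\in\Omega_L$ and $h\le\rho\le L$,
\[
\frac1{n^2}\sum_{y_i,y_j\in\Omega_L}w_{x,\rho}(y_i)\,|g_{ij}-g^0_{ij}|\le Ch^{-1/2}.
\]
\end{lemma}

\begin{proof}
By convexity and continuity we may assume that $G$ is the matrix of an admissible configuration. The pairs in the boundary layer contribute at most $C\rho^{-1/2}$. For the others we use $|g_{ij}-g^0_{ij}|\le|a_{ij}-a^0_{ij}|+|a_{ji}-a^0_{ji}|$, where $a^0$ refers to $\cY$.

Let $P_i$ be the number of ordered pairs of distinct points of $\cY\cap B(y_i,R)$ whose distances from $y_i$ differ by at most $4R/h$. We claim that, if $B(y_i,R)\subset\Omega_L$,
\begin{equation}\label{flips}
\frac1n\sum_j|a_{ij}-a^0_{ij}|\le b_i:=\frac{\sqrt{2P_i}}n .
\end{equation}
On the nonnegative integers, $\alpha\mapsto g(\alpha/k)$ is a combination of the indicators of $\{\alpha\le m\}$, $0\le m\le k$, with nonnegative coefficients of sum at most one. So it suffices to treat one indicator. The inequality $\alpha_{ij}\le m$ says that the distance from $i$ to $j$ is at most the $(m+1)$-st smallest distance from $i$, where $i$ itself is counted. Let $s\le R-4$ be the initial value of the latter. By \eqref{adm} it changes by at most $R/h$, and so do all distances not exceeding $R$. Hence the indicator can change only for agents in the shell $||y_j-y_i|-s|\le2R/h$. If the shell holds just one agent, that agent keeps its rank and nothing changes. If it holds $l\ge2$ agents, then $l^2\le2l(l-1)\le2P_i$. This proves \eqref{flips}.

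The bounds on the factorial moment densities give $\E\int_{Q_z}b^2\dd\mu\le C/h$, so $\E\int_{Q_z}b\dd\mu\le Ch^{-1/2}$. These integrals are bounded and depend only on the cubes within a bounded distance of $z$. By \eqref{conc}, we have $\int_{B(z,2h)}b\dd\mu\le Ch^{d-1/2}$ except with probability $2\exp(-ch^{d-1})$. We take a union bound over the cubes $Q_z$ that meet $\Omega_L$. The lemma follows, because $w_{x,\rho}$ varies by a bounded factor on balls of radius $2h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We work on the events of Lemmas \ref{lem2} and \ref{lem3}. We have $|\chi|\le CS^2\le h$. Write $W=W_{x,\rho}$ and $\|\cdot\|=\|\cdot\|_{x,\rho}$. We repeatedly use the Cauchy-Schwarz inequality, $W\le w_{x,\rho}$, and
\[
S^2\rho^{-1/4}\le S^2h^{-1/4}\le\eps,\qquad S^2M\rho^{-1/2}\le\eps,\qquad M^{-1}\le\eps .
\]

\noindent\textbf{Step 1: Removing the switches and the boundary.}
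For $|y_i-y_j|\le R$, Taylor's formula gives
\[
\varphi^\sharp_j-\varphi^\sharp_i=(\xi_j-\xi_i)\cdot\nabla\varphi(y_i)+O\big(S^2\rho^{-2}W(y_i)\big),
\]
and the main term is $O(S^2\rho^{-1}W(y_i))$. By Lemma \ref{lem3}, replacing $g_{ij}$ by $g^0_{ij}$ in $\cE_G(\varphi^\sharp,u)$ costs at most $CS^2h^{-1/4}\rho^{-1}\|Du\|$.

Let $\eta$ be a cutoff in $\Omega_L$ with $|\nabla\eta|\le C\rho^{-1/2}$ that vanishes within distance $\sqrt\rho$ of the boundary and equals one beyond distance $2\sqrt\rho$. Put $P=\eta\nabla\varphi$. Then $|P|\le\rho^{-1}W$ and $|\nabla P|\le C\rho^{-3/2}W$. Replacing $\nabla\varphi$ by $P$ costs at most $CS^2\rho^{-1/4}\rho^{-1}\|Du\|$ in either term of \eqref{hom1}. It remains to compare
\[
\mathcal A(u)=\frac1{2nk}\sum_{i,j}g^0_{ij}\,(\xi_j-\xi_i)\cdot P(y_i)\,(u_j-u_i)\qquad\text{with}\qquad\nu\int P\cdot\nabla\tilde u\dd y .
\]
Let $\hat u=\zeta*\tilde u$ and $f=u-\hat u$. These functions are defined on the $2R$-neighborhood of the support of $\eta$, since $M\ll\sqrt\rho$. On that neighborhood, \eqref{interp}, the Poincar\'e inequality at scale $M$ and Lemma \ref{lem1} give
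\begin{equation}\label{bounds}
\|f\|\le CM\|Du\|,\qquad\Big\|\sup_{B(\cdot,R)}|\nabla^2\hat u|\Big\|\le CM^{-1}\|Du\|,\qquad\|D\xi\|+S^{-1}\|\chi\|\le C .
\end{equation}
Here we used that the weight varies by a bounded factor on balls of radius $CS$.

\medskip\noindent\textbf{Step 2: The oscillating part.}
We write $P(y_i)(f_j-f_i)=(P(y_j)f_j-P(y_i)f_i)-(P(y_j)-P(y_i))f_j$. In the first part we sum by parts and use \eqref{corr}. By \eqref{bounds},
\[
|\mathcal A(f)|\le S^{-2}|\langle\chi\cdot P,f\rangle|+C\rho^{-3/2}\|D\xi\|\,\|f\|\le C\Big(\frac MS+\frac M{\sqrt\rho}\Big)\rho^{-1}\|Du\|\le C\eps\rho^{-1}\|Du\| .
\]

\medskip\noindent\textbf{Step 3: The smooth part.}
Taylor's formula and \eqref{bounds} give
\[
\mathcal A(\hat u)=\int P\cdot J\nabla\hat u\dd\mu+O\big(M^{-1}\rho^{-1}\|Du\|\big).
\]
We insert $\nabla\hat u(y)=\int\zeta(z-y)\nabla\tilde u(z)\dd z$ and replace $P(y)$ by $P(z)$. Since $|J|\le CS^2$ and $|z-y|\le M$, this costs at most $CS^2M\rho^{-3/2}\|Du\|$. What remains is $\int P\cdot(\zeta*(J\mu))\nabla\tilde u\dd z$. By Lemma \ref{lem2} it equals $\nu\int P\cdot\nabla\tilde u\dd z+O(\eps\rho^{-1}\|Du\|)$. This proves \eqref{hom1}.

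\medskip\noindent\textbf{Step 4: The mass.}
Put $X=|(u)_{x,\rho}|+\rho\|Du\|$. By \eqref{WP}, the norms of $u$ in $L^2(W\mu)$ and of $\tilde u$ in $L^2(W\dd y)$ are at most $CX$. In $\langle\varphi^\sharp,u\rangle$ we successively replace $\varphi^\sharp$ by $\varphi$, then $\varphi$ by $\eta\varphi$, and then $u$ by $\hat u$. The errors are at most $CS^2\rho^{-1}X$, $C\rho^{-1/4}X$ and $CM\rho^{-1}X$, respectively. As in Step 3,
\[
\int\eta\varphi\,\hat u\dd\mu=\int\eta\varphi\,(\zeta*\mu)\,\tilde u\dd z+O(M\rho^{-1/2}X).
\]
We apply Lemma \ref{lem2} and remove the cutoff again. This gives \eqref{hom2}.
\end{proof}

\section{Extension to other models of collective dynamics}\label{sec:other}

The argument also applies to the classical Cucker-Smale model with a compactly supported communication rate,
\begin{equation}\label{metric}
g_{ij}=g(|x_i-x_j|/r),\qquad r=k^{1/d},
\end{equation}
with $g$ as in Section \ref{sec:model}. At unit density each agent again has of order $k$ neighbors.

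\begin{theorem}
Theorem \ref{thm} and Corollary \ref{cor} hold for the rates \eqref{metric}.
\end{theorem}

\begin{proof}
We used only the following properties of the rates: symmetry, locality, invariance under isometries, the bounds \eqref{ell}, and Lemma \ref{lem3}. The first three are clear. In the rescaled units $r\in[K_0,2K_0]$, so \eqref{ell} holds for large $K_0$ and $R$. In the proof of Lemma \ref{lem3} we replace \eqref{flips} by
\[
\frac1n\sum_j|g_{ij}-g^0_{ij}|\le b_i:=\frac1n\sum_{j\ne i}\Big[g\Big(\frac{(|y_i-y_j|-R/h)_+}r\Big)-g\Big(\frac{|y_i-y_j|+R/h}r\Big)\Big].
\]
Since $g$ is monotone and compactly supported, $\E\int_{Q_z}b\dd\mu\le C/h$. The rest is unchanged.
\end{proof}

Examples \ref{ex1}(a) and \ref{ex2} remain valid for \eqref{metric}, because the two groups constructed there end up more than $r$ apart. Our last example shows that for this model the assumption $d\ge2$ in Corollary \ref{cor} is necessary. It uses the known first integral of the one-dimensional model, see \cite{HKPZ}.

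\begin{example}\label{ex3}
Let $d=1$ and consider the rates \eqref{metric} in case (U). Let the velocities be independent of the positions and of each other, with a fixed law of positive finite variance. If $k=o(N^{1/4})$, then the probability that some solution flocks tends to zero.

Indeed, number the agents in the order of their initial positions and put $\Psi(s)=\int_0^sg(|s'|/r)\dd s'$. For almost every $t$ we have $\frac{\mathrm d}{\mathrm dt}\Psi(x_j-x_i)=g_{ij}(v_j-v_i)$. At the countably many jumps of $g$ this holds because $v_j=v_i$ almost everywhere on each level set of $x_j-x_i$. By symmetry, for every $m$,
\[
\sum_{i\le m}\big(v_i(t)-v_i(0)\big)=\frac1k\sum_{i\le m<j}\Big[\Psi\big((x_j-x_i)(t)\big)-\Psi\big((x_j-x_i)(0)\big)\Big].
\]
Each bracket is at most $r=k$, and it is nonpositive if the initial distance exceeds $r$. With probability tending to one, every interval of length $r$ initially holds at most $C(k+\log N)$ agents. Flocking then forces
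\[
\max_m\sum_{i\le m}\big(v^\infty-v_i(0)\big)\le C(k+\log N)^2=o(\sqrt N).
\]
By Donsker's theorem, the left-hand side divided by $\sqrt N$ converges in law to a positive multiple of the maximum of a Brownian bridge. This maximum is almost surely positive, which proves the claim.
\end{example}

For metric interactions and velocities of order one, a group on the line therefore needs a power of $N$ neighbors per agent, whereas in the plane and in space a power of $\log N$ is enough.

\end{document}
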